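\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\def\DB{\overline{\Delta}}
\def\id{\mathrm{id}}
\def\TT{\mathcal{T}}
\def\NP{\overline{\mathcal{T}}}
\def\HH{\widehat{H}}

\begin{document}

\title[A short proof of the forest formula]{A short proof of the preLie forest formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menous and Patras extended Zimmermann's forest formula for the antipode from the Hopf algebras of Feynman diagrams to all right-handed polynomial Hopf algebras. Their proof expands the iterated coproducts over linearizations of trees and then accounts for the cancellations in the Dyson--Salam series.

We derive the formula from a single identity: removing the root of each tree shows that the tree sum is a right convolution inverse of the identity map. The argument, modelled on the one Figueroa and Gracia-Bond\'{\i}a gave for Feynman diagrams, expands no iterated coproduct and produces no terms that have to be cancelled. It needs neither a grading, nor conilpotency, nor characteristic zero.
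\end{abstract}

\maketitle

\section*{Introduction}

The antipode $S$ of a Hopf algebra is the inverse of the identity map for the convolution product. In the conilpotent case it is therefore given by a geometric series, the Dyson--Salam formula $S=\sum_{n\geq 0}(\varepsilon-\id)^{\ast n}$, in which many terms cancel. For Feynman diagrams, what survives is described by Zimmermann's forest formula.

F.~Menous and F.~Patras \cite{MP} showed that a forest formula holds in every right-handed polynomial Hopf algebra, a class that contains the graded duals of enveloping algebras of preLie algebras. Their proof starts from the Dyson--Salam formula and has three steps. The reduced coproduct of a monomial is expanded over linearizations of forests, by an induction with seven cases. The iterated coproducts are expanded by a second induction, which rests on a bijection involving corolla cuts. A third induction evaluates the alternating sum over the linearizations of a tree. A.~Celestino and F.~Patras \cite[Sect.~5]{CP} later supplied a symmetry factor that was missing from the formula, and gave another proof of the expansion of the iterated coproducts in the graded, locally finite case. That expansion has other applications, but we shall see that it is not needed for the antipode.

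Direct arguments have long been available for particular Hopf algebras. The closest to ours is due to H.~Figueroa and J.~M.~Gracia-Bond\'{\i}a \cite[Prop.~7]{FG}: they split a forest of subgraphs of a Feynman diagram along its maximal elements, and deduce that Zimmermann's sum is a one-sided inverse of the identity. M.~Anshelevich, E.~Effros and M.~Popa \cite[Sect.~7]{AEP} use a recursion of the same kind in the free Fa\`a di Bruno algebra, and decomposing a tree at its root is a classical tool for the inversion of power series, see e.g.\ \cite{W}. Related antipode formulas appear in \cite{HS,ML,DEG}.

The strategy followed here is thus that of \cite{FG}. Our contribution is to show that it proves the general theorem in a few lines, once two choices are made. The first is to give a tree one branch for each \emph{factor} of a monomial, repeated factors included; symmetry factors then play no part in the computation. The second is to sum the trees according to the \emph{polynomial} degree; no grading or filtration compatible with the coproduct is then required.

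Sections \ref{sec:rh} and \ref{sec:trees} contain the definitions. Section \ref{sec:formula} states the formula and explains on examples how it is to be read. The proof is in Section \ref{sec:proof}.

Throughout, $k$ is an arbitrary field, and algebras and their morphisms are unital. Let $H$ be a Hopf algebra with coproduct $\Delta$ and counit $\eta$, and let $A$ be a commutative algebra with product $m$. We use two elementary properties of the convolution $f\ast g:=m\circ(f\otimes g)\circ\Delta$ of linear maps from $H$ to $A$. It is associative, with unit $\varepsilon:x\mapsto\eta(x)1$. Moreover, if $f$ and $g$ are algebra morphisms, so is $f\ast g$, as a composite of three algebra morphisms.

\section{Right-handed Hopf algebras}\label{sec:rh}

\begin{definition}
Let $H=k[V]$ be the polynomial algebra over a vector space $V$. A Hopf algebra structure on the algebra $H$, with the constant term as counit, is right-handed if
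\[
\DB(b):=\Delta(b)-1\otimes b-b\otimes 1\ \in\ V\otimes H\qquad\text{for all } b\in V.
\]
\end{definition}

We fix such a Hopf algebra, together with a basis $(b_i)_{i\in X}$ of $V$ indexed by a totally ordered set. The counit axiom gives $(\id\otimes\eta)\DB(b_i)=0$, so there is a unique finite expansion
\begin{equation}\label{eq:cop}
\Delta(b_i)=1\otimes b_i+b_i\otimes 1+\sum_{i_0,I}\lambda^{i;i_0}_{I}\,b_{i_0}\otimes b_{i_1}\cdots b_{i_s}.
\end{equation}
Here and below, $i_0$ runs over $X$ and $I=(i_1\leq\dots\leq i_s)$ over the nonempty finite multisets of elements of $X$, written as weakly increasing sequences.

Let $H_n$ be the space of homogeneous polynomials of degree $n$ in the $b_i$. We regard $H$ as a subalgebra of the commutative algebra of formal series $\HH:=\prod_{n\geq 0}H_n$. The coproduct need not respect this degree, and it will never be applied to a series.

\section{Trees and their weights}\label{sec:trees}

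\begin{definition}\label{def:tree}
The sets $\TT_i$ of trees of type $i\in X$ are freely generated by two rules.
\begin{enumerate}
\item The single vertex $\bullet_i$, decorated by $i$, belongs to $\TT_i$.
\item For all $i_0$, $I=(i_1\leq\dots\leq i_s)$ and $(T_1,\dots,T_s)\in\TT_{i_1}\times\dots\times\TT_{i_s}$, the tree $T=B^+_{(i;i_0)}(T_1,\dots,T_s)$, with root decorated by $(i;i_0)$ and with branches $T_1,\dots,T_s$ in this order, belongs to $\TT_i$.
\end{enumerate}
The length $l$ of a tree is its number of vertices. Its coefficient $\lambda$ and its value $v$ are given by $\lambda(\bullet_i)=1$, $v(\bullet_i)=b_i$ and, for $T$ as in the second rule,
\[
\lambda(T)=\lambda^{i;i_0}_I\,\lambda(T_1)\cdots\lambda(T_s),\qquad v(T)=b_{i_0}\,v(T_1)\cdots v(T_s).
\]
\end{definition}

The decorations and the statistics $l,\lambda,v$ are those of \cite[Sect.~3]{MP}. We combine them into the weight $w(T):=(-1)^{l(T)}\lambda(T)v(T)\in H_{l(T)}$, so that
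\begin{equation}\label{eq:w}
w(\bullet_i)=-b_i,\qquad
w\big(B^+_{(i;i_0)}(T_1,\dots,T_s)\big)=-\lambda^{i;i_0}_I\,b_{i_0}\,w(T_1)\cdots w(T_s).
\end{equation}
For given $i$ and $n$, only finitely many trees of type $i$ and length at most $n$ have a nonzero weight. This follows by induction on $n$: the sum (\ref{eq:cop}) leaves finitely many choices for $(i_0,I)$, and the branches have length less than $n$. Hence $\sum_{T\in\TT_i}w(T)$ is a well-defined element of $\HH$.

Forgetting the order of the branches at every vertex maps $\TT_i$ onto the set $\NP_i$ of isomorphism classes of non planar decorated trees of type $i$. The statistics $l,\lambda,v$ depend only on the class $t$ of a tree. We write $\mu(t)$ for the number of elements of $\TT_i$ in that class. Explicitly, $\mu(\bullet_i)=1$ and
\[
\mu(t)=\frac{\prod_{j\in X}m_j!}{n_1!\cdots n_p!}\ \mu(t_1)^{n_1}\cdots\mu(t_p)^{n_p},
\]
where $t_1,\dots,t_p$ are the distinct branches at the root of $t$, the integers $n_1,\dots,n_p$ are their multiplicities, and $m_j$ is the total number of branches of type $j$ at the root. Indeed, the fraction counts the distinct ways of listing these branches by weakly increasing type, and a representative is then chosen independently for each entry of the list.

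\section{The forest formula}\label{sec:formula}

\begin{theorem}[Menous--Patras \cite{MP}; symmetry factor from \cite{CP}]\label{thm:main}
In a right-handed polynomial Hopf algebra, the antipode satisfies, for every $i\in X$,
\begin{equation}\label{eq:forest}
S(b_i)=\sum_{T\in\TT_i}(-1)^{l(T)}\lambda(T)\,v(T)
=\sum_{t\in\NP_i}(-1)^{l(t)}\mu(t)\,\lambda(t)\,v(t).
\end{equation}
The sums are taken in $\HH$: for each $n$, the finitely many nonzero terms indexed by trees of length $n$ add up to the component of degree $n$ of the polynomial $S(b_i)$.
\end{theorem}

The formula is cancellation free in the sense of \cite{MP}: there is a single term for each tree. In addition, the sign $(-1)^{l(T)}$ is determined by the monomial $v(T)$. So, in characteristic zero, no two terms can cancel when the $\lambda^{i;i_0}_I$ are nonnegative rational numbers.

In the usual applications $H$ is a graded Hopf algebra and each $b_i$ is homogeneous of some degree $d_i\geq 1$. The sums (\ref{eq:forest}) are then finite. Indeed, by (\ref{eq:cop}) and (\ref{eq:w}), a nonzero weight $w(T)$ with $T\in\TT_i$ has degree $d_i$ for that grading, whence $l(T)\leq d_i$.

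Before giving the proof, let us look at the Fa\`a di Bruno Hopf algebra over $\mathbf Q$, with the generators used in \cite[Sect.~4]{MP}. Its structure constants count set partitions, and
\[
\DB(b_1)=0,\qquad \DB(b_2)=3b_1\otimes b_1,\qquad \DB(b_3)=6b_2\otimes b_1+b_1\otimes(4b_2+3b_1^2).
\]
In type $2$, the trees of nonzero weight are $\bullet_2$ and $U:=B^+_{(2;1)}(\bullet_1)$, and $S(b_2)=-b_2+3b_1^2$. In type $3$ they are
\[
\begin{array}{c|ccccc}
T&\bullet_3&B^+_{(3;2)}(\bullet_1)&B^+_{(3;1)}(\bullet_2)&B^+_{(3;1)}(U)&B^+_{(3;1)}(\bullet_1,\bullet_1)\\[3pt]
w(T)&-b_3&6b_1b_2&4b_1b_2&-12b_1^3&-3b_1^3
\end{array}
\]
and $S(b_3)=-b_3+10b_1b_2-15b_1^3$.

The same algebra shows why Theorem \ref{thm:main} is more precise than the statement in \cite[Sect.~4]{MP} on two points. First, if trees are counted up to non planar isomorphism, the factor $\mu$ cannot be left out; this is the correction made in \cite{CP}. For instance, $\DB(b_5)$ contains the term $10\,b_1\otimes b_2^2$. The two trees
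\[
B^+_{(5;1)}(\bullet_2,U)\qquad\text{and}\qquad B^+_{(5;1)}(U,\bullet_2)
\]
form one class, and each has weight $30\,b_1^3b_2$. Since no tree contributes negatively to this monomial, counting each class once would make its coefficient too small.

Second, in an arbitrary basis the sums have to be read degree by degree, even when $H$ is conilpotent. In the Hopf subalgebra $\mathbf Q[b_1,b_2]$, take the generators $c_1=b_2/3$ and $c_2=b_1+b_2/3$. Then
\[
\DB(c_1)=\DB(c_2)=(c_2-c_1)\otimes(c_2-c_1),
\]
so that every tree without branching, whatever its length, has coefficient $\pm1$.

\section{Removing the root}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H$ is the polynomial algebra on the $b_i$, there is an algebra morphism $Z:H\to\HH$ such that $Z(b_i)=\sum_{T\in\TT_i}w(T)$. By Definition \ref{def:tree}, a tree of type $i$ other than $\bullet_i$ is the same thing as a pair $(i_0,I)$ together with an element of $\TT_{i_1}\times\dots\times\TT_{i_s}$. Thus, by (\ref{eq:w}) and distributivity,
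\begin{align*}
Z(b_i)&=-b_i-\sum_{i_0,I}\lambda^{i;i_0}_I\,b_{i_0}
\Big(\sum_{T_1\in\TT_{i_1}}w(T_1)\Big)\cdots\Big(\sum_{T_s\in\TT_{i_s}}w(T_s)\Big)\\
&=-b_i-\sum_{i_0,I}\lambda^{i;i_0}_I\,b_{i_0}\,Z(b_{i_1}\cdots b_{i_s}).
\end{align*}
View $\id$ and $S$ as maps from $H$ to $\HH$. By (\ref{eq:cop}), the identity above says that $(\id\ast Z)(b_i)=0$. The algebra morphisms $\id\ast Z$ and $\varepsilon$ therefore agree on the generators, hence everywhere, and
\[
S=S\ast(\id\ast Z)=(S\ast\id)\ast Z=Z.
\]
This is the first equality in (\ref{eq:forest}). The second follows by collecting the $\mu(t)$ equal terms in each class $t$.
\end{proof}

\end{document}
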